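\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A short proof of the error bounds for the probabilistic approximation of
fully nonlinear PIDEs and the universal robust limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Jiang, Hu and Liang obtained error bounds for a
probabilistic scheme for degenerate, fully nonlinear partial
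integro-differential equations (PIDEs), and hence a rate in the universal
robust limit theorem. We give a short proof under the same assumptions, with
smaller constants. The scheme is compared with itself at a finer step size,
and only the space variables are regularized. One induction then gives the
upper bound, the lower bound and the existence of the limit. The only fact
about the PIDE that we quote is uniqueness of its viscosity solution. We also
correct the original explicit formulas: the moment exponent $\delta$ in them
should be read as $\delta\wedge\frac32$, and an example shows that they can
fail otherwise.
\newline

\textbf{MSC-classification} 60F05, 65M15, 60H30, 45K05.

\section{Introduction}

Under a sublinear expectation, the limit of a normalized random walk is
described by a fully nonlinear equation, and the walk itself is a numerical
scheme for that equation. An error bound for the scheme is therefore a rate of
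convergence for the walk. We consider the equation
\begin{equation}\label{PIDE}
\left\{
\begin{array}{l}
\partial_tu-G\big(D_yu,D_x^2u,u(t,x,y,z+\cdot)\big)=0\quad\text{in }(0,1]\times\R^{3d},\\[2pt]
u(0,\cdot)=\phi,
\end{array}\right.
\end{equation}
where $\phi$ is bounded and Lipschitz,
\[
G(p,A,\varphi(\cdot))=\sup_{(F,q,Q)\in\Theta}\Big\{\int_{\R^d}\delta_\lambda\varphi(0)\,F(d\lambda)
+\langle p,q\rangle+\frac12\mathrm{tr}[AQ]\Big\},
\]
and $\delta_\lambda\varphi(z)=\varphi(z+\lambda)-\varphi(z)-\langle D\varphi(z),\lambda\rangle$.
Each triplet in $\Theta$ consists of an $\alpha$-stable L\'evy measure, with
$\alpha\in(1,2)$ fixed, a vector, and a positive semi-definite matrix. Neither
nondegeneracy nor a product structure of $\Theta$ is assumed. Given a random
vector $(X,Y,Z)$ under a sublinear expectation $\hE$ and a step $h\in(0,1]$,
the scheme is
\begin{equation}\label{scheme}
u_h(t,\cdot)=T_h^{\lfloor t/h\rfloor}\phi,\qquad
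T_hf(x,y,z)=\hE\big[f(x+h^{1/2}X,\,y+hY,\,z+h^{1/\alpha}Z)\big].
\end{equation}

The convergence $u_{1/n}(1,0)\to u(1,0)$ is the universal robust limit theorem
of Hu, Jiang, Liang and Peng \cite{HJLP}. It contains Peng's central limit
theorem and law of large numbers \cite{Peng} and the stable limit theorem of
Bayraktar and Munk \cite{BM}. Jiang, Hu and Liang \cite[Theorem 2.8]{JHL} made
it quantitative by bounding $u-u_h$ from both sides. Our purpose is to simplify
the proof of that theorem.

Earlier work on such rates follows two main routes. When the equation is
nondegenerate, its solution is smooth enough to replace the summands one at a
time, as in the Lindeberg--Trotter argument \cite{Trotter}; see
\cite{FPSS,Song20} and the recent bound of Song \cite{Song26}. Degenerate
equations are treated by the method of Krylov \cite{K97,K20} and
Barles--Jakobsen \cite{BJ02,BJ07}, which is used in \cite{HL,HJL,J,JHL}. There
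$u$ and $u_h$ are both mollified in space and time. In \cite{JHL}, one bound
then comes from the stability of viscosity supersolutions under convolution and
a comparison principle for the scheme, and the other from a comparison
principle for the PIDE. Blessing, Jiang, Kupper and Liang \cite{BJKL} obtain
symmetric bounds for convex monotone semigroups without viscosity solutions.
They too mollify both functions in space and time, and they start from an
existence theorem for the limiting semigroup.

We compare one step $P=T_h$ with $m$ smaller steps $P'=T_{h/m}^m$. Let $J$ be
convolution in space with a probability density. Jensen's inequality gives
$P'J\le JP'$. If $P$ and $P'$ differ by at most $\kappa$ on smoothed functions,
then $PJ\le JP'+\kappa$, and by iteration
\begin{equation}\label{idea}
P^nJ\le J(P')^n+n\kappa.
\end{equation}
The same holds with $P$ and $P'$ exchanged. Taylor's formula estimates
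$\kappa$, and the theorem follows as $m\to\infty$. There is no mollification
in time, so the estimates of time derivatives and the separate treatment of
the first time interval disappear. The solution $u$ is never regularized. Its
existence, its regularity and the qualitative limit theorem come out of the
proof instead of being quoted.

Several ingredients are borrowed. The combination of convexity with
convolution, and the exchange of roles that gives the second bound, are due to
Krylov \cite{K97}. Constructing a nonlinear evolution by comparing two step
sizes goes back at least to Crandall and Liggett \cite{CL}, and the limit is
identified in the manner of Barles and Souganidis \cite{BS}. The first moment
bound in Lemma \ref{steps} and the use of H\"older's inequality for the mixed
terms in Lemma \ref{consistency} are from \cite{JHL}; we prove both again. Our
contribution is the reduction of the whole argument to \eqref{idea}.

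Section 2 states the result and derives the bounds of \cite{JHL} from it.
Section 3 contains the proof. Section 4 shows that the correction concerning
$\delta$ is needed, and that it causes no loss in the examples of \cite{JHL}.
Section 5 has some closing comments.

\section{Preliminaries and main results}

\subsection{Sublinear expectations and viscosity solutions}

We write $\chi=(x,y,z)\in\R^{3d}$. The symbol $|\cdot|$ is the Euclidean norm
of a vector, a matrix, or the array $D^jf$ of all partial derivatives of order
$j$. The supremum norm of $f$ is $\|f\|$ and its Lipschitz constant is $[f]$.
Bounded Lipschitz functions form the space $C_{b,Lip}$, and $C_\phi:=[\phi]$.

A sublinear expectation $\hE$ is a monotone, constant preserving, subadditive
and positively homogeneous functional on a linear space of random variables
\cite{Peng}. As usual, this space is stable under Lipschitz maps and contains
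the powers and products whose moments we use. H\"older's inequality holds, and
\[
|\hE[U]-\hE[V]|\le\hE[|U-V|],\qquad
\hE[U+V]=\hE[U]\ \text{ if }\ \hE[V]=\hE[-V]=0.
\]
Let $W_i=(X_i,Y_i,Z_i)$, $i\ge1$, be i.i.d.\ copies of $W=(X,Y,Z)$ in Peng's
sense, so that for bounded Lipschitz $\Phi$,
\[
\hE[\Phi(W_1,\dots,W_{i+1})]
=\hE\big[\hE[\Phi(w,W)]_{w=(W_1,\dots,W_i)}\big].
\]
Put $(S_n^1,S_n^2,S_n^3)=W_1+\dots+W_n$ and $M_\xi^p=\hE[|\xi|^p]$.

As in \cite{JHL}, the set $\Theta$ satisfies
\begin{equation}\label{Theta}
\sup_\Theta\Big\{\int|\lambda|\wedge|\lambda|^2F(d\lambda)+|q|+|Q|\Big\}<\infty,\qquad
\lim_{r\downarrow0}\sup_\Theta\int_{|\lambda|\le r}|\lambda|^2F(d\lambda)=0.
\end{equation}
For $f\in C_b^3(\R^{3d})$ we abbreviate
\[
\G f(\chi)=G\big(D_yf(\chi),D_x^2f(\chi),f(x,y,z+\cdot)\big).
\]
A bounded continuous function $v$ with $v(0,\cdot)=\phi$ is a viscosity
solution of \eqref{PIDE} if $\partial_t\psi-\G\psi\le0$ (resp.\ $\ge0$) at
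$(t,\chi)$ whenever $\psi\in C_b^{2,3}((0,1]\times\R^{3d})$ satisfies
$\psi\ge v$ (resp.\ $\psi\le v$) everywhere, with equality at $(t,\chi)$. We
quote the following fact: \emph{under \eqref{Theta}, equation \eqref{PIDE} has
at most one viscosity solution.} See \cite[Theorem 2.5 and Proposition
5.5]{NN}, and \cite[Theorem 4.9]{HJLP} for the formulation on $[0,1]$.

\subsection{Regularization}

Let $N$ be a classical standard normal vector in $\R^{3d}$. For
$\varepsilon>0$ and $g\in C_{b,Lip}(\R^{3d})$ set
\[
J_\varepsilon g(\chi)=\E[g(\chi+\sigma N)],\qquad\sigma=\varepsilon\sqrt{3/d}.
\]
This function is smooth, and
\begin{equation}\label{smooth}
\|J_\varepsilon g\|\le\|g\|,\qquad
\|J_\varepsilon g-g\|\le3[g]\varepsilon,\qquad
\|D^jJ_\varepsilon g\|\le d[g]\varepsilon^{1-j}\quad(j=1,2,3).
\end{equation}
These bounds are standard, and we only check the constants. The second follows
from $\E|N|\le\sqrt{3d}$. For the third, put $U_k=\partial_kg(\chi+\sigma N)$,
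so that $\sum_kU_k^2\le[g]^2$ almost surely. The derivatives of
$J_\varepsilon g$ of orders $1,2,3$ are
\[
\E[U_k],\qquad\sigma^{-1}\E[U_kN_i],\qquad\sigma^{-2}\E[U_k(N_iN_l-\mathbf 1_{i=l})].
\]
By Bessel's inequality, these arrays have norms at most $[g]$,
$\sigma^{-1}[g]$ and $\sqrt2\,\sigma^{-2}[g]$.

\subsection{Main results}

We work under \cite[Assumption 2.6]{JHL}.

\begin{assumption}\label{ass}
\mbox{}
\begin{description}
\item[(i)] $\hE[X]=\hE[-X]=0$, $M_X^3<\infty$ and $M_Y^2<\infty$.

\item[(ii)] $\hE[Z]=\hE[-Z]=0$, $M_*:=\sup_n\hE[n^{-1/\alpha}|S_n^3|]<\infty$,
and $M_Z^\delta<\infty$ for some $\delta\in(\frac34\alpha\vee1,\alpha)$.

\item[(iii)] There is a function $\hat l$, with $\hat l(s,L)\to0$ as
$s\downarrow0$ for each $L$, such that
\[
\Big|\frac1s\hE\Big[\varphi(z+s^{1/\alpha}Z)-\varphi(z)+s\langle p,Y\rangle
+\frac s2\langle AX,X\rangle\Big]-G(p,A,\varphi(z+\cdot))\Big|\le\hat l(s,L)
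\]
for all $s\in(0,1]$, $z,p\in\R^d$, symmetric $A$ and $\varphi\in C_b^3(\R^d)$
with $|p|+|A|+\sum_{i=0}^3\|D^i\varphi\|\le L$.
\end{description}
\end{assumption}

We take $\hat l$ nondecreasing in $L$. This is implicit in \cite{JHL}, where
the convergence is uniform for bounded $L$, and it can be arranged by taking
the supremum over $[0,L]$. Put $\bar\delta=\delta\wedge\frac32$, which still
exceeds $\frac34\alpha\vee1$, and
\begin{align*}
M&=(M_X^2)^{1/2}+M_Y^1+M_*,\qquad C_0=C_\phi(M\vee1),\\
M_0&=M_X^2+M_X^3+M_Y^1+M_Y^2+M_Z^1+(M_X^3)^{1/3}(M_Z^{\bar\delta})^{2/3}+(M_Y^2M_Z^1)^{1/2}.
\end{align*}
The error is expressed through
\begin{align*}
R(\varepsilon,h)&=\varepsilon^{-2}h^{1/2}
+\varepsilon^{-2\bar\delta/3}h^{\frac{4\bar\delta-3\alpha}{6\alpha}}
+\varepsilon^{-1/2}h^{\frac1{2\alpha}},\\
L_\varepsilon&=\|\phi\|+dC_\phi(2+2\varepsilon^{-1}+\varepsilon^{-2}),\\
E(\varepsilon,h)&=3dM_0C_0R(\varepsilon,h)+\hat l(h,L_\varepsilon).
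\end{align*}
For each fixed $\varepsilon$, both $R(\varepsilon,h)$ and $E(\varepsilon,h)$
tend to $0$ with $h$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\phi\in C_{b,Lip}(\R^{3d})$. Then
\eqref{PIDE} has a viscosity solution $u$, and for every $h\in(0,1]$,
\[
|u-u_h|\le C_0h^{1/2}+\inf_{\varepsilon>0}\big(6C_0\varepsilon+E(\varepsilon,h)\big)
\quad\text{in }[0,1]\times\R^{3d}.
\]
\end{theorem}

The bounds in \cite{JHL} involve a smooth probability density $\rho(\tau,e)$
supported in $[-1,0]\times\{e\in\R^{3d}:|e|\le1\}$. Let $K_\rho$ be the largest
$L^1$ norm of its partial derivatives of order at most three. With $\bar\delta$
in place of $\delta$, the error functions obtained there are
\begin{equation}\label{E12}
\begin{split}
E_1&=(8+2\varepsilon^{-1}h^{1/2})M_0C_0K_\rho R'+\hat l(h,L''),\\
E_2&=8M_0C_0K_\rho R'+\hat l(h,L'),
\end{split}
\end{equation}
where $R'=R(\varepsilon,h)+4\varepsilon^{-2}h^{1/2}+2\varepsilon^{-3}h$. The
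functions $E_1,E_2$ are required to depend only on
$(\varepsilon,h,\|\phi\|,C_0,K_\rho)$, so $L'$ and $L''$ stand for the a priori
bounds given in \cite{JHL} on the norms of the mollified $u$ and $u_h$. These
satisfy
\[
L''\ge L'=\|\phi\|+4C_0K_\rho(2+2\varepsilon^{-1}+\varepsilon^{-2}).
\]

\begin{corollary}[{\cite[Theorem 2.8]{JHL}}]\label{cor}
Under the same assumptions, in $[0,1]\times\R^{3d}$,
\[
u-u_h\le4C_0h^{1/2}+\inf_{\varepsilon>0}(8C_0\varepsilon+E_1),\qquad
u_h-u\le2C_0h^{1/2}+\inf_{\varepsilon>0}(8C_0\varepsilon+E_2).
\]
\end{corollary}

\begin{proof}
It suffices to show $K_\rho\ge d$, since then $E\le E_1\wedge E_2$. Some
coordinate satisfies $\int e_i^2\rho\le1/(3d)$. Integration by parts and
$\cos r\ge1-r^2/2$ give
$K_\rho\ge\int|\partial_{e_i}^2\rho|\ge3d\int\rho\cos(\sqrt{3d}\,e_i)\ge3d/2$.
\end{proof}

\begin{remark}\label{delta}
If $\delta\le\frac32$, then $\bar\delta=\delta$ and \eqref{E12} are the
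formulas of \cite{JHL}. If $\delta>\frac32$, that paper keeps $\delta$ in the
exponents. However, the estimate of $R_{21}$ in its Lemma 3.2 uses
$(a\wedge b)^{3/2}\le a^{3/2-\delta}b^\delta$, which requires
$\delta\le\frac32$. Example \ref{counter} shows that the resulting bounds are
false in general. Thus we cover every $\delta$ allowed in \cite{JHL}, but we
claim the formulas only with $\bar\delta$.
\end{remark}

\subsection{Convergence rate of the universal robust limit theorem}

By \cite[Theorem 3.4]{HJLP}, $u(1,0)=\tilde{\E}[\phi(\xi_1,\eta_1,\zeta_1)]$,
where $(\xi,\eta,\zeta)$ is the nonlinear L\'evy process associated with
$\Theta$. Taking $h=1/n$ in Theorem \ref{main} and using \eqref{walk} below, we
recover \cite[Theorem 2.10]{JHL} in the following form.

\begin{corollary}
Under Assumption \ref{ass}, for $\phi\in C_{b,Lip}(\R^{3d})$ and $n\ge1$,
\[
\Big|\hE\Big[\phi\Big(\frac{S_n^1}{\sqrt n},\frac{S_n^2}n,\frac{S_n^3}{n^{1/\alpha}}\Big)\Big]
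-\tilde{\E}[\phi(\xi_1,\eta_1,\zeta_1)]\Big|
\le\frac{C_0}{\sqrt n}+\inf_{\varepsilon>0}\big(6C_0\varepsilon+E(\varepsilon,n^{-1})\big).
\]
\end{corollary}

\section{Proof of Theorem \ref{main}}

We first prove \eqref{idea}. Two further lemmas estimate the difference between
one step and many small steps. We then let the small step tend to zero.

\subsection{Properties of the approximation scheme}

Every power of $T_h$ is monotone and sublinear, and commutes with translations
and with the addition of constants. It is therefore a contraction for
$\|\cdot\|$ and maps the set
\[
\mathcal B=\{g\in C_{b,Lip}(\R^{3d}):\|g\|\le\|\phi\|,\ [g]\le C_\phi\}
\]
into itself.

\begin{lemma}\label{key}
Let $P$ and $P'$ be powers of $T_h$ and $T_s$, respectively, and let
$\kappa=\sup_{g\in\mathcal B}\|PJ_\varepsilon g-P'J_\varepsilon g\|$. Then
\[
\|P^n\phi-(P')^n\phi\|\le6C_\phi\varepsilon+n\kappa,\qquad n\ge0.
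\]
\end{lemma}

\begin{proof}
Write $J=J_\varepsilon$. We have $P'Jg\le JP'g$ for $g\in\mathcal B$. Indeed,
by sublinearity this holds when $J$ is replaced by a finite convex combination
of translations, and such combinations approximate $J$ uniformly on
$\mathcal B$. Hence $PJg\le JP'g+\kappa$. Applying this to
$g=\phi,P'\phi,(P')^2\phi,\dots$ and using the monotonicity of $P$, we get by
induction
\[
P^nJ\phi\le J(P')^n\phi+n\kappa.
\]
By \eqref{smooth}, deleting $J$ changes each side by at most
$3C_\phi\varepsilon$. Now exchange $P$ and $P'$.
\end{proof}

Let $\G_hf=(T_hf-f)/h$ denote the discrete generator.

\begin{lemma}\label{steps}
For $f,g\in C_{b,Lip}(\R^{3d})$, $s\in(0,1]$ and integers $m\ge0$ with $ms\le1$,
\begin{align}
\|T_s^mf-f\|&\le M[f]\sqrt{ms},\label{zero}\\
\|T_s^mf-f-ms\,g\|&\le ms\big(\|\G_sf-g\|+M[g]\sqrt{ms}\big).\label{first}
\end{align}
\end{lemma}

\begin{proof}
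By independence,
\begin{equation}\label{walk}
T_s^jf(\chi)=\hE[f(\chi+V_j)],\qquad V_j=(s^{1/2}S_j^1,\,sS_j^2,\,s^{1/\alpha}S_j^3).
\end{equation}
Since $\hE[\pm X]=0$, expanding the square gives $\hE[|S_j^1|^2]\le jM_X^2$.
Thus, for $js\le1$,
\[
\hE[|V_j|]\le(jsM_X^2)^{1/2}+jsM_Y^1+(js)^{1/\alpha}M_*\le M\sqrt{js},
\]
which proves \eqref{zero}. Next, $T_s^{j+1}f=T_s^j(f+s\G_sf)$, so
\[
|T_s^{j+1}f(\chi)-T_s^jf(\chi)-sg(\chi)|
\le s\hE\big[|\G_sf(\chi+V_j)-g(\chi)|\big]
\le s\big(\|\G_sf-g\|+M[g]\sqrt{js}\big).
\]
Summing over $0\le j<m$ proves \eqref{first}.
\end{proof}

\begin{lemma}\label{consistency}
Let $\varepsilon,h\in(0,1]$. Suppose that $f\in C_b^3(\R^{3d})$ satisfies
$\|D^jf\|\le B\varepsilon^{1-j}$ for $j=1,2,3$, and let
$L\ge\|f\|+B(2+2\varepsilon^{-1}+\varepsilon^{-2})$. Then
\[
\|\G_hf-\G f\|\le2BM_0R(\varepsilon,h)+\hat l(h,L),\qquad
h^{1/2}[\G_hf]\le BM_0R(\varepsilon,h).
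\]
\end{lemma}

\begin{proof}
Put $(a,b,c)=(h^{1/2}X,hY,h^{1/\alpha}Z)$, $w=h^{1/\alpha}/\varepsilon$ and
$\theta=2\bar\delta/3\le1$, so that
\[
R(\varepsilon,h)=\varepsilon^{-2}h^{1/2}+h^{-1/2}w^\theta+w^{1/2}.
\]
With all derivatives taken at $\chi$, let
\[
\Delta=f(x+a,y+b,z+c)-f(x,y,z+c)-\langle D_xf,a\rangle-\langle D_yf,b\rangle
-\tfrac12\langle D_x^2f\,a,a\rangle.
\]
Adding $\langle D_xf,a\rangle$ does not change a sublinear expectation. Hence
Assumption \ref{ass}(iii), applied to $\varphi=f(x,y,\cdot)$, gives
\[
|\G_hf(\chi)-\G f(\chi)|\le h^{-1}\hE[|\Delta|]+\hat l(h,L).
\]
The function $f(\cdot,\cdot,z+c)-f(\cdot,\cdot,z)$ has gradient at most
$B(2\wedge w|Z|)$. This bounds the change in $\Delta$ when $c$ is replaced by
$0$, and for $c=0$ we use Taylor's formula. The result is
\begin{equation}\label{Delta}
|\Delta|\le B\varepsilon^{-2}\big(|a|^3+|a||b|+|b|^2\big)+B(|a|+|b|)(2\wedge w|Z|).
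\end{equation}
The first term has expectation at most $2BM_0\varepsilon^{-2}h^{3/2}$. For the
second, use $2\wedge r\le2r^\theta$ with $|a|$ and $2\wedge r\le2r^{1/2}$ with
$|b|$. H\"older's inequality gives
\[
\hE[|X||Z|^\theta]\le(M_X^3)^{1/3}(M_Z^{\bar\delta})^{2/3},\qquad
\hE[|Y||Z|^{1/2}]\le(M_Y^2M_Z^1)^{1/2},
\]
so its expectation is at most $2BM_0(h^{1/2}w^\theta+hw^{1/2})$. This proves
the first estimate.

For the second estimate, write
\[
h\G_hf(\chi)=\hE\big[f(\chi+(a,b,c))-f(\chi)-\langle D_xf(\chi),a\rangle\big].
\]
By Taylor's formula for $Df$, the gradient in $\chi$ of the expression in
brackets is at most $B\varepsilon^{-2}|a|^2+B\varepsilon^{-1}(|b|+|c|)$.
Therefore
\[
h^{1/2}[\G_hf]\le B(M_X^2+M_Y^1)\varepsilon^{-2}h^{1/2}+BM_Z^1h^{-1/2}w.
\]
Finally, $h^{-1/2}w\le R(\varepsilon,h)$, because $w\le w^\theta+w^2$ and
$w^2\le\varepsilon^{-2}h$.
\end{proof}

\subsection{Error bounds for the approximation scheme}

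\begin{proof}[Proof of Theorem \ref{main}]
(i) \textit{Two step sizes.} Let $\varepsilon\in(0,1]$, and let $s=h/m$ for an
integer $m\ge1$. Choosing $g=\G_hf$ in \eqref{first} gives
\begin{equation}\label{onestep}
\|T_s^mf-T_hf\|\le h\big(\|\G_sf-\G_hf\|+Mh^{1/2}[\G_hf]\big).
\end{equation}
If $f\in J_\varepsilon\mathcal B$, then by \eqref{smooth} Lemma
\ref{consistency} applies with $B=dC_\phi$ and $L=L_\varepsilon$. It bounds the
right side by $h(E(\varepsilon,h)+E(\varepsilon,s))$. Apply Lemma \ref{key}
with $P=T_h$, $P'=T_s^m$ and $n=\lfloor t/h\rfloor\le1/h$. We have
$u_h(t,\cdot)=P^n\phi$, while $u_s(t,\cdot)$ is obtained from $(P')^n\phi$ by
fewer than $m$ further steps of size $s$. By \eqref{zero}, these steps
contribute at most $C_0h^{1/2}$. Thus, on $[0,1]\times\R^{3d}$,
\begin{equation}\label{cauchy}
\|u_h-u_s\|\le C_0h^{1/2}+6C_0\varepsilon+E(\varepsilon,h)+E(\varepsilon,s).
\end{equation}

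(ii) \textit{Passage to the limit.} Put $h_i=2^{-i}h$. Apply \eqref{cauchy} to
the steps $h_i$ and $h_j$, $j\ge i$, taking first $\varepsilon$ small and then
$i$ large. This shows that $(u_{h_i})$ is uniformly Cauchy. Call its limit $u$.
Letting $s=h_j\to0$ in \eqref{cauchy}, we obtain
\[
\|u_h-u\|\le C_0h^{1/2}+6C_0\varepsilon+E(\varepsilon,h).
\]
This also holds for $\varepsilon>1$, since by \eqref{zero} both $u_h$ and $u$
are within $C_0$ of $\phi$.

(iii) \textit{The limit solves \eqref{PIDE}.} We have $u(0,\cdot)=\phi$ and
$u(t,\cdot)\in\mathcal B$, and \eqref{zero} gives
$\|u(t,\cdot)-u(t',\cdot)\|\le C_0|t-t'|^{1/2}$. So $u$ is bounded and
continuous. Let $\psi\ge u$ be a test function with $\psi(t,\chi)=u(t,\chi)$,
and put $f_r=\psi(t-r,\cdot)$ for $0\le r<t$. These functions are bounded in
$C_b^3$, so Lemma \ref{consistency} with $\varepsilon=1$ shows that
\[
\omega(s):=\sup_{0\le r<t}\big(\|\G_sf_r-\G f_r\|+Ms^{1/2}[\G_sf_r]\big)\to0
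\quad\text{as }s\downarrow0.
\]
For $r=h_i<t$ and $s=h_j\le r$, monotonicity and \eqref{onestep} give
\begin{align*}
u_s(t,\cdot)=T_s^{r/s}u_s(t-r,\cdot)&\le T_s^{r/s}f_r+\|u_s-u\|\\
&\le f_r+r\big(\G f_r+2\omega(r)+\omega(s)\big)+\|u_s-u\|.
\end{align*}
Evaluating at $\chi$ and letting $j\to\infty$, we find
\[
\frac{\psi(t,\chi)-\psi(t-r,\chi)}r\le\G f_r(\chi)+2\omega(r).
\]
Moreover $\G f_r\to\G f_0$ as $r\to0$, because
$\|\G f_r-\G f_0\|\le2\omega(s)+2s^{-1}\|f_r-f_0\|$ for every $s$. Letting
$i\to\infty$ yields $\partial_t\psi\le\G\psi$ at $(t,\chi)$. For $\psi\le u$
the same argument applies with the inequalities and the signs of the error
terms reversed. Hence $u$ is a viscosity solution, and by uniqueness it is the
only one.
\end{proof}

\section{Examples}

In this section $d=1$, and $C$ denotes constants independent of $\varepsilon$
and of the step size. Nothing here is needed for Theorem \ref{main}.
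Differentiating the linear operators in the definition of $G$ and using
\eqref{Theta}, we have
\begin{equation}\label{LipG}
[\G f]\le C\big(\|D^2f\|+\|D^3f\|\big),\qquad f\in C_b^3(\R^3).
\end{equation}

\begin{example}[The bounds can fail with $\delta$ in place of $\bar\delta$]\label{counter}
\upshape
Let $\hE=\E$ be a classical expectation. Take $Z$ symmetric with
$\E[e^{i\lambda Z}]=e^{-|\lambda|^\alpha}$, and let $X=\operatorname{sgn}Z$ and
$Y=0$. Put $\Theta=\{(F,0,1)\}$, where $F$ is the L\'evy measure of $Z$. Parts
(i) and (ii) of Assumption \ref{ass} hold for every admissible $\delta$, with
$M_*=\E|Z|$. For a function $\varphi$ of $z$ alone, Dynkin's formula reads
\[
\E[\varphi(z+s^{1/\alpha}Z)]-\varphi(z)=\int_0^s\E[\G\varphi(z+r^{1/\alpha}Z)]\,dr.
\]
Together with \eqref{LipG} and $X^2=1$, it gives (iii) with
$\hat l(s,L)=CLs^{1/\alpha}$.

For $\phi=\sin x\sin z$ the solution is $u=e^{-3t/2}\phi$, so $u(1,0)=0$. Let
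$h=1/n$. By symmetry,
\[
\E\big[e^{i(h^{1/2}X\mp h^{1/\alpha}Z)}\big]=a_h\pm b_h,\qquad
a_h=e^{-h}\cos h^{1/2},\quad b_h=\sin(h^{1/2})\,\E[\sin(h^{1/\alpha}|Z|)].
\]
Dominated convergence gives $b_h\sim h^{1/2+1/\alpha}\E|Z|$. Since
$2\phi=\cos(x-z)-\cos(x+z)$, for large $n$ we have
\[
u_h(1,0)=\tfrac12\big((a_h+b_h)^n-(a_h-b_h)^n\big)\ge na_h^{n-1}b_h
\sim e^{-3/2}\,\E|Z|\;h^{\frac1\alpha-\frac12}.
\]
For $\alpha=1.9$ the error is thus at least a positive multiple of $h^{1/38}$.
Now put $\delta=1.8$ in place of $\bar\delta$ in \eqref{E12}, and choose
$\varepsilon=h^{1/20}$. The term containing $\delta$ becomes
$h^{5/38-3/50}=o(h^{1/20})$, and all other terms of $E_2$ are also
$o(h^{1/20})$. The upper bound would give $u_h(1,0)\le Ch^{1/20}$, a
contradiction.
\end{example}

\begin{example}[Independent components]\label{product}
\upshape
In the models of \cite[Section 4]{JHL}, $\hE$ is a supremum over classical laws
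under which $X$ is a centered Gaussian variable independent of $Z$, and $Y$ is
a constant in a fixed bounded interval. Suppose that $\hE$ has this form, that
Assumption \ref{ass} holds, and that for some $q_0>0$ the left side in
Assumption \ref{ass}(iii) is at most
\[
C\big(\|D\varphi\|+\|D^2\varphi\|\big)\big(s^{q_0}+s^{(2-\alpha)/\alpha}\big).
\]
These are the properties verified in \cite{JHL}. We claim that
\begin{equation}\label{rate}
\|u-u_h\|\le Ch^\gamma,\qquad
\gamma=\min\Big\{\frac16,\frac{2-\alpha}{2\alpha},\frac{q_0}2\Big\}.
\end{equation}

Two changes to Section 3 suffice. First, the variable
$a(\partial_xf(x,y,z+c)-\partial_xf(\chi))$ has mean zero under each law, so it
may be subtracted from $\Delta$. The last term of \eqref{Delta} is then
replaced by $B\varepsilon^{-2}(|a|^2+|b|)|c|$, whose expectation is at most
$C\varepsilon^{-2}h^{3/2}$. Second, use $g=\G f$ in \eqref{first}. In place of
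\eqref{onestep}, this gives
\[
\|T_s^mf-T_hf\|\le h\big(\|\G_sf-\G f\|+\|\G_hf-\G f\|+Mh^{1/2}[\G f]\big),
\]
and $[\G f]\le C\varepsilon^{-2}$ for $f\in J_\varepsilon\mathcal B$ by
\eqref{LipG}. Applying Lemma \ref{key} and letting $s\to0$ as before, we obtain
\[
\|u-u_h\|\le C\big(\varepsilon+\varepsilon^{-2}h^{1/2}+\varepsilon^{-1}h^{q_0}
+\varepsilon^{-1}h^{(2-\alpha)/\alpha}\big),\qquad\varepsilon\in(0,1].
\]
The choice $\varepsilon=h^\gamma$ proves \eqref{rate}.

In \cite[Theorems 4.2 and 4.4]{JHL}, the place of $\frac16$ is taken by
$\frac{4\delta-3\alpha}{2\alpha(2\delta+3)}$, which is less than $\frac1{10}$.
Those rates therefore remain valid for every admissible $\delta$, and
\eqref{rate} is at least as good.
\end{example}

\section{Conclusion}

The error bounds of \cite{JHL} follow from a one-step estimate on smooth
functions and the inequality \eqref{idea}. The particular form of $G$ is needed
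only for the uniqueness of the solution. Example \ref{counter} shows that
dependence between $X$ and $Z$ can by itself produce an error of order
$h^{(2-\alpha)/(2\alpha)}$. For $\delta\ge\frac32$, the corresponding term in
Theorem \ref{main} gives $h^{(2-\alpha)/(4\alpha)}$ after optimization in
$\varepsilon$. We do not know the sharp order of this contribution in the
nonlinear case.

\end{document}
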